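\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\rest}[2]{#1{\restriction}_{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\textbf{\boldmath The optimal number of bits of $\Omega$\\[2pt] computed by a finite halting problem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
Tadaki [arXiv:0904.1149] proved that, for a recursive function $f$, the list of
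halting programs of length at most $n$ computes $n-f(n)-O(1)$ bits of Chaitin's
$\Omega$ for all $n$ if and only if $\sum_n2^{-f(n)}<\infty$.
We remove the assumption that $f$ is recursive.
The criterion holds for every $f$ that can be computed from the list itself,
once the list is lengthened by a constant independent of $f$.
No lengthening is needed for non-decreasing $f$, but in general it is needed,
for every choice of optimal computers.
We also give one algorithm whose output is longest possible at every $n$, up to
a constant shift of $n$. Its loss is smaller than the best previous bound, the
program-size complexity of $n$, by an amount tending to infinity.
In the opposite direction, if $f(n)$ is computable from $n$ bits of $\Omega$,
then these bits decide halting up to length $n+f(n)-O(1)$ for infinitely many
$n$ if and only if $\sum_n2^{-f(n)}$ is infinite or $2$-random.
\end{quotation}

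\begin{quotation}
\noindent\textit{Key words\/}:
algorithmic information theory, Chaitin $\Omega$ number, halting problem,
Kraft inequality, program-size complexity, $2$-randomness
\end{quotation}

\section{Introduction}

In algorithmic information theory the information in a string $x$ is measured by
its program-size complexity $H(x)$, the length of a shortest program for $x$ on
an optimal prefix-free computer. Two objects summarize the behavior of such a
computer: its halting problem and its halting probability.
Let $V$ and $W$ be optimal computers, let $D_n$ be the set of halting inputs of
$V$ of length at most $n$, and let $\Omega=\Omega_W$ be the halting probability
of $W$. Chaitin \cite{C75} showed that the first $n$ bits $\rest{\Omega}{n}$ of
$\Omega$ compute $D_{n-O(1)}$. Solovay \cite{Sol75} showed that $D_{n+H(n)}$
determines $\rest{\Omega}{n}$ up to a constant amount of advice.

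Tadaki \cite{T09} studied the following condition on a function
$f\colon\N^+\to\N$, which we think of as the number of bits lost:
\begin{equation}\tag{T}\label{T}
\begin{gathered}
\text{there are an oracle machine $M$ and $c\in\N$ such that}\\
M^{D_n}(n)=\rest{\Omega}{n-f(n)-c}\ \text{ for all }n\in\N^+.
\end{gathered}
\end{equation}

\begin{fact}[Tadaki {\cite[Theorem 3.1]{T09}}]\label{tadaki}
A total recursive function $f$ satisfies \eqref{T} if and only if it satisfies
the Kraft inequality $\sum_n2^{-f(n)}<\infty$.\qed
\end{fact}

Andreev \cite{A16}, building on G\'acs \cite{G83}, obtained the same kind of
criterion for upper semicomputable functions when comparing busy beaver functions
with the modulus of convergence of $\Omega$. Related criteria for computations
with oracle $\Omega$ and recursive use are proved in \cite{BFL16,BL17}; see
\cite{B17} for a survey. A recursive or upper semicomputable $f$ with a finite
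Kraft sum satisfies $f(n)\ge H(n)-O(1)$. So none of these results gives a loss
below $H(n)-O(1)$, and two problems remain.

\begin{problem}\label{p1}
Does the Kraft inequality characterize \eqref{T} when $f$ is not recursive?\qed
\end{problem}

\begin{problem}\label{p2}
How many bits of $\Omega$ does $D_n$ compute, for each individual $n$?\qed
\end{problem}

One restriction in Problem~\ref{p1} is forced. If \eqref{T} holds, then
$\min\{n,f(n)+c\}$ can be read off from the length of the output, so it is
computable from $n$ and $D_n$. We call functions with this property
\emph{$V$-adapted}. The loss of every machine is thus $V$-adapted, and the natural
conjecture is that Fact~\ref{tadaki} holds for all $V$-adapted $f$.

We determine in what sense this is true. By Theorem~\ref{main1}, it is true if
$D_n$ is replaced by $D_{n+d}$, where $d$ depends only on $V$ and $W$. It is also
true with $D_n$ itself if two candidate answers are allowed, or if $f$ is
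non-decreasing. Fact~\ref{tadaki} is a special case (Corollary~\ref{cor}).
By Theorem~\ref{main3}, the literal conjecture is false for \emph{every} $V$ and
$W$. We do not propose another criterion for the literal condition \eqref{T} in
the remaining cases.

Theorem~\ref{main2} solves Problem~\ref{p2}. Up to a constant shift of $n$, the
answer is
\[
  m(n)=\max\{m\mid H(\rest{\Omega}{m})\le n\}.
\]
The optimal loss $n-m(n)$ is below $H(n)$ by an amount that tends to infinity.
Up to a constant, it is at least the complexity of $n$ relative to the halting
problem, and it attains this bound infinitely often.

Tadaki proved two further characterizations for recursive $f$. The set $D_n$
computes $n-f(n)-O(1)$ bits of $\Omega$ for infinitely many $n$ exactly when $f$ is
unbounded, and $\rest{\Omega}{n}$ computes $D_{n+f(n)-O(1)}$ for all $n$ exactly
when $f$ is bounded. Theorems~\ref{io} and \ref{bounded} extend both to
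nonrecursive $f$. The fourth case is not treated in \cite{T09}.

\begin{problem}\label{p3}
For which $f$ does $\rest{\Omega}{n}$ compute $D_{n+f(n)-O(1)}$ for infinitely
many $n$?\qed
\end{problem}

Theorem~\ref{main4} solves this for every $f$ such that $f(n)$ is computable from
$\rest{\Omega}{n}$. The condition is that $\sum_n2^{-f(n)}$ be infinite or
$2$-random.

Section~\ref{prelim} collects notation and known results. Section~\ref{sec1}
proves Theorems~\ref{main1} and \ref{main2}, and Section~\ref{sec2} proves
Theorem~\ref{main3}. Sections~\ref{sec3} and \ref{sec4} treat the other three
cases. Proofs of auxiliary lemmas are in the appendices.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}

We write $\N=\{0,1,\dots\}$ and $\N^+=\N\setminus\{0\}$. The variable $n$ ranges
over $\N^+$, and logarithms are binary. Strings, numbers, tuples and finite sets
are identified by standard codings. For $x\in[0,1)$, $\rest{x}{m}$ is the string
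of the first $m$ bits of the binary expansion of $x$ with infinitely many zeros.
It is the empty string if $m\le0$. For a set $A$ of strings, $\rest{A}{m}$ is the
set of its members of length at most $m$. A \emph{dyadic interval} has the form
$[i2^{-m},(i+1)2^{-m})$.

\subsection{Algorithmic information theory}

A \emph{computer} $C$ is a partial recursive function on strings with prefix-free
domain, and $H_C(x)=\min\{\abs{p}\mid C(p)=x\}$. A computer $U$ is \emph{optimal}
if $H_U\le H_C+O(1)$ for every computer $C$. We fix an optimal $U$ and put
$H=H_U$. Complexity relative to the halting problem $\emptyset'$ is written $H'$.
A real is \emph{$2$-random} if it is Martin-L\"of random relative to $\emptyset'$.

Throughout the paper $V$ and $W$ are arbitrary optimal computers, and
\[
  D_n=\rest{(\Dom V)}{n},\qquad \Omega=\sum_{p\in\Dom W}2^{-\abs{p}}.
\]
We fix a recursive increasing sequence of rationals
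$0=\omega_0<\omega_1<\cdots$ with limit $\Omega$. We use the following known
results; see \cite{DH10} for background.

\begin{description}
\item[(P1)] (Kraft--Chaitin \cite{C75}.) If $S$ is an r.e.\ set of pairs $(x,k)$,
$k\in\Z$, whose \emph{weight} $\sum_{(x,k)\in S}2^{-k}$ is finite, then
$H(x)\le k+O(1)$ on $S$. By relativization, $H'\le g+O(1)$ for every
$\emptyset'$-recursive $g\colon\N^+\to\Z$ with $\sum_n2^{-g(n)}<\infty$.
\item[(P2)] $\Omega$ is Martin-L\"of random \cite{C75}. Hence it is irrational,
and it lies in only finitely many members of any uniformly r.e.\ sequence of
unions of dyadic intervals whose measures have a finite sum \cite{Sol75}.
\item[(P3)] (Ample Excess Lemma \cite{MY08}.)
$\sum_m2^{m-H(\rest{\Omega}{m})}<\infty$.
\item[(P4)] For some constant $d$, one algorithm computes $D_{n-d}$ from
$\rest{\Omega}{n}$ for all $n$ (\cite{C75}, \cite[Theorem 5.3]{T09}). Both
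$\Omega$ and $\Dom V$ are Turing equivalent to $\emptyset'$.
\item[(P5)] (Bienvenu and Downey \cite[Theorem 2.5]{BD09}, relativized.) If $g$ is
$\emptyset'$-recursive and $\sum_n2^{-g(n)}$ is finite and $2$-random, then
$g(n)\le H'(n)+O(1)$ for infinitely many $n$.
\end{description}

Fix a recursive enumeration $p_1,p_2,\dots$ of $\Dom V$ without repetitions. A
stage $t$ is an \emph{$n$-update} if $t=0$ or $\abs{p_t}\le n$. Let $T_n[s]$ be the
last $n$-update that is at most $s$, and let $T_n$ be the last $n$-update of all.
Put $D_n[s]=\rest{\{p_1,\dots,p_s\}}{n}$. Given $n$, each of $T_n[s]$ and $D_n[s]$
is computable from the other, and likewise for $T_n$ and $D_n$. Summing over all
pairs $(n,t)$ such that $t$ is an $n$-update gives
\begin{equation}\label{updates}
  \sum_{(n,t)}2^{-n}=1+\sum_{t\ge1}2^{1-\abs{p_t}}\le3.
\end{equation}
The next lemma is standard (compare \cite[Theorem 3.9]{T09}). It is proved in
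Appendix~\ref{appA}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item $H(n,t)\le n+O(1)$ whenever $t$ is an $n$-update. Hence, for every oracle
machine $M$, $H(M^{D_n}(n))\le n+O(1)$ whenever $M^{D_n}(n)$ is defined.
\item There is $d_0\in\N^+$ such that $H(t)\le n-d_0$ implies $t<T_n$.
\item $H(D_n)\ge n-O(1)$, and the greatest length of a member of $D_n$ is
$n-O(1)$.\qed
\end{enumerate}
\end{lemma}

\subsection{Adapted functions}

\begin{definition}
A function $f\colon\N^+\to\N$ is \emph{$V$-adapted} if one algorithm computes
$f(n)$ from $n$ and $D_n$ for all $n$. It is \emph{$\Omega$-adapted} if one
algorithm computes $f(n)$ from $\rest{\Omega}{n}$ for all $n$.\qed
\end{definition}

In either case the same data give $f(1),\dots,f(n)$, and $f$ is
$\emptyset'$-recursive. The following two lemmas are proved in
Appendix~\ref{appB}. The proof of the second adapts the usual argument relating
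the randomness of a sum to the speed of convergence of the series
\cite{BD09,BS12}.

\begin{lemma}[Bounding Lemma, Miller and Yu \cite{MY11}]\label{bounding}
If $f$ is $\Omega$-adapted and $\sum_n2^{-f(n)}<\infty$, then
$H(\rest{\Omega}{n})\le n+f(n)+O(1)$.\qed
\end{lemma}

\begin{lemma}\label{slack}
The following hold for each of the two meanings of ``adapted.''
\begin{enumerate}
\item If $f$ is adapted and $\sum_n2^{-f(n)}$ is finite and not $2$-random, then
there is an adapted $g$ with $\sum_n2^{-g(n)}<\infty$ and $f(n)-g(n)\to\infty$.
\item There is an adapted $f$ such that $\sum_n2^{-f(n)}$ is finite and
$2$-random.\qed
\end{enumerate}
\end{lemma}

\section{\boldmath Refinement I of the reduction $\Omega\le_T\Dom V$: all lengths}
\label{sec1}

\begin{theorem}[main result I]\label{main1}
There is $d\in\N$, depending only on $V$ and $W$, such that the following are
equivalent for every $V$-adapted function $f$:
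\begin{enumerate}
\item $\sum_n2^{-f(n)}<\infty$.
\item There are an oracle machine $M$ and $c\in\N$ such that
$M^{D_{n+d}}(n)=\rest{\Omega}{n-f(n)-c}$ for all $n$.
\item There are oracle machines $M_0,M_1$ and $c\in\N$ such that, for each $n$, at
least one of $M_0^{D_n}(n)$ and $M_1^{D_n}(n)$ equals $\rest{\Omega}{n-f(n)-c}$.
\item $H(\rest{\Omega}{n-f(n)})\le n+O(1)$ for all $n$.\qed
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be $V$-adapted. Suppose that $f$ is non-decreasing, or that
$n\mapsto f(n+d)$ is $V$-adapted, as it is when $f$ is recursive. Then \eqref{T}
holds if and only if $\sum_n2^{-f(n)}<\infty$.\qed
\end{corollary}

Let $m(n)$ be the largest $m$ with $H(\rest{\Omega}{m})\le n$, or $0$ if there is
none. Put $L(n)=n-m(n)$.

\begin{theorem}[main result II]\label{main2}
\leavevmode
\begin{enumerate}
\item There are an oracle machine $M$ and $c\in\N$ such that
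$M^{D_{n+c}}(n)=\rest{\Omega}{m(n)}$ for all $n$.
\item For every oracle machine $M$ there is $c\in\N$ such that, whenever
$M^{D_n}(n)$ is a prefix of $\Omega$, its length is at most $m(n+c)$.
\item $\sum_n2^{-L(n)}<\infty$. A $V$-adapted $f$ satisfies
$\sum_n2^{-f(n)}<\infty$ if and only if, for some $c\in\N$, $L(n+c)\le f(n)+c$ for
all $n$.
\item $H(n)-L(n)\to\infty$. Moreover, $L(n)\ge H'(n)-O(1)$ for all $n$, and
$L(n)\le H'(n)+O(1)$ for infinitely many $n$.\qed
\end{enumerate}
\end{theorem}

In particular, (i) and (iv) give a machine that computes $n-H(n)+g(n)$ bits of
$\Omega$ from $n$ and $D_n$ itself, where $g(n)\to\infty$.
Theorem~\ref{main1} is deduced from Theorem~\ref{core} and Lemma~\ref{kraft}
below, and Theorem~\ref{main2} from Theorem~\ref{main1}.

\subsection{The proof of Theorem~\ref{main1}}

For recursive $f$ one can give each $n$ a codeword of length $f(n)+O(1)$ in
advance, as in \cite{T09}. An adapted $f$ changes its guessed values whenever $D_n$
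changes, so no fixed code is available. Instead we charge each guess only for the
growth of $\omega_s$ while that guess is in force.

We first combine all adapted functions into one, by the truncation device of
\cite{MY11}. Let $\Phi_1,\Phi_2,\dots$ list the oracle machines. For a set $A$ of
strings put $f_e^A(n)=\Phi_e^{\rest{A}{n}}(n)$ if the values
$v_k=\Phi_e^{\rest{A}{k}}(k)$, $1\le k\le n$, are all defined and
$\sum_{k=1}^n2^{-v_k}\le1$. Otherwise put $f_e^A(n)=\infty$. Define
\[
  \varphi^A(n)=\min_{e\ge1}\bigl(f_e^A(n)+e\bigr).
\]
Then $\varphi^A(n)$ depends only on $n$ and $\rest{A}{n}$, and
$\sum_n2^{-\varphi^A(n)}\le1$ for every $A$.

Write $\varphi_s$ for $\varphi^A$ with $A=\{p_1,\dots,p_s\}$, and $\varphi$ for
$\varphi^{\Dom V}$. The relation $\varphi_s(n)\le k$ is r.e. Also
$\varphi_s(n)=\varphi_{T_n[s]}(n)$ and $\varphi(n)=\varphi_{T_n}(n)$. If $f$ is
$V$-adapted with a finite Kraft sum, then $f$ plus a suitable constant is some
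$f_e^{\Dom V}$. Therefore
\begin{equation}\label{minimal}
  \varphi(n)\le f(n)+O(1).
\end{equation}
In particular $\varphi(n)$ is always finite.

\begin{theorem}\label{core}
There is $d\in\N$ such that, for all $n$,
\begin{enumerate}
\item $\omega_{T_{n+d}}$ and $\Omega$ have the same first $n-\varphi(n)$ bits;
\item $\Omega-\omega_{T_n}\le2^{\varphi(n)-n+d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an $n$-update $t$ put
\[
  I(n,t)=\{s\mid T_n[s]=t\},\qquad
  \Delta(n,t)=\sum_{s\in I(n,t)}(\omega_{s+1}-\omega_s).
\]
For fixed $n$ the sets $I(n,t)$ partition $\N$ into intervals. If $s\in I(n,t)$,
then $\omega_t\le\omega_s\le\omega_t+\Delta(n,t)$. Exchanging the order of
summation gives
\begin{equation}\label{budget}
  \sum_{(n,t)}2^{-\varphi_t(n)}\Delta(n,t)
  =\sum_s(\omega_{s+1}-\omega_s)\sum_n2^{-\varphi_s(n)}\le1.
\end{equation}
Both assertions persist when $d$ is increased, so we prove them separately.

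(i) Let $S$ consist of the pairs $(s,n)$ such that $s-1$ and $s$ lie in the same
$I(n,t)$ and
$\rest{\omega_{s-1}}{n-k}\ne\rest{\omega_s}{n-k}$ for some integer
$k\ge\varphi_t(n)$. This set is r.e. At each such stage the approximation reaches
or passes a new multiple of $2^{\varphi_t(n)-n}$. So at most
$1+2^{n-\varphi_t(n)}\Delta(n,t)$ pairs come from a given $(n,t)$. By
\eqref{updates} and \eqref{budget}, $S$ has weight at most $4$. By (P1) and
Lemma~\ref{basic}(ii), there is $d$ with $s<T_{n+d}$ for all $(s,n)\in S$.

If the first $n-\varphi(n)$ bits of the approximation changed at a stage
$s>T_{n+d}$, then $s-1$ and $s$ would lie in $I(n,T_n)$, and $(s,n)$ would be in
$S$. This is impossible. Since $\Omega$ is irrational, (i) follows.

(ii) For each $n$-update $t$, each $j\ge1$ and each integer $k\ge\varphi_t(n)$,
search for the least $s\in I(n,t)$ with $\omega_s-\omega_t>2^{k-n+2j}$. If it is
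found, enumerate $(s,n-j)$ into a set $S'$. The search can succeed only if
$2^{n-k-2j}\Delta(n,t)>1$. So, for fixed $n,t,j$, the number of successful $k$ is
at most
\[
  \sum_{k\ge\varphi_t(n)}2^{n-k-2j}\Delta(n,t)=2^{1+n-\varphi_t(n)-2j}\Delta(n,t).
\]
By \eqref{budget}, $S'$ has weight at most $\sum_{j\ge1}2^{1-j}=2$. Hence there is
$b\in\N$ such that $H(s)\le n-j+b$ whenever $(s,n-j)\in S'$.

Fix $j=b+d_0$. If $\Omega-\omega_{T_n}>2^{\varphi(n)-n+2j}$, then the search with
$t=T_n$ and $k=\varphi(n)$ finds $s>T_n$ with $H(s)\le n-d_0$. This contradicts
Lemma~\ref{basic}(ii). Thus (ii) holds with $d=2j$.
\end{proof}

The converse direction is Tadaki's argument \cite[Theorem 3.3]{T09}, which does not
depend on recursiveness. We give a short form of it.

\begin{lemma}\label{kraft}
If $m_n\in\N$ and $H(\rest{\Omega}{m_n})\le n+c$ for all $n$, then
$\sum_n2^{m_n-n}<\infty$.
\end{lemma}

\begin{proof}
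Every $n$ with $m_n=m$ is at least $H(\rest{\Omega}{m})-c$. So the sum is at most
$2^{c+1}\sum_m2^{m-H(\rest{\Omega}{m})}$, which is finite by (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $d$ from Theorem~\ref{core} and assume (i). By \eqref{minimal} there is $c$
with $\varphi+d\le f+c$. The number $\ell=n-f(n)-c$ is computable from $n$ and
$D_n$, and we may assume $\ell>0$. Theorem~\ref{core}(i) gives
$\rest{\Omega}{\ell}=\rest{\omega_{T_{n+d}}}{\ell}$, which proves (ii).
Theorem~\ref{core}(ii) gives $0<\Omega-\omega_{T_n}\le2^{-\ell}$. So
$\rest{\Omega}{\ell}$ is either $\rest{\omega_{T_n}}{\ell}$ or the next string of
length $\ell$, which proves (iii).

Each of (ii) and (iii) gives $H(\rest{\Omega}{n-f(n)-c})\le n+O(1)$ by
Lemma~\ref{basic}(i). Appending at most $c$ bits gives (iv). Finally, (iv) implies
(i) by Lemma~\ref{kraft} with $m_n=\max\{0,n-f(n)\}$.
\end{proof}

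\begin{proof}[Proof of Corollary~\ref{cor}]
Condition \eqref{T} implies (iii) of Theorem~\ref{main1}, and hence the Kraft
inequality. Conversely, put $g=f$ in the first case and $g(n)=f(n+d)$ in the second.
Then $g$ is $V$-adapted with a finite Kraft sum, and $g(n-d)\le f(n)$ for $n>d$. By
Theorem~\ref{main1}(ii) at $n-d$, the set $D_n$ computes
$\rest{\Omega}{n-d-g(n-d)-c}$. Since it also computes $f(n)$, it computes
$\rest{\Omega}{n-f(n)-c-d}$. For $n\le d$ this string is empty.
\end{proof}

\subsection{The proof of Theorem~\ref{main2}}

Part (i) is an analogue, for the oracle $\Dom V$, of a theorem of Barmpalias and
Downey \cite{BD17} on computing r.e.\ reals from $\Omega$ with use bounded by their
initial segment complexity.

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) Suppose $U(p)=\sigma$. Consider the running time of $U$ on $p$, the least $s$
with $\omega_s\ge0.\sigma$, and the least $s$ with
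$\omega_s\ge0.\sigma+2^{-\abs{\sigma}}$. Each of these numbers, if it exists, is the
output of a fixed computer on $p$, and so has complexity at most $\abs{p}+O(1)$. By
Lemma~\ref{basic}(ii) there is $c$ such that they are less than $T=T_{n+c}$ whenever
$\abs{p}\le n$.

Thus from $n$ and $T$ we can list all $\sigma$ with $H(\sigma)\le n$. Such a
$\sigma$ is a prefix of $\Omega$ if and only if it is a prefix of $\omega_T$. We
output the longest one that passes this test, or the empty string if none does.

(ii) This follows at once from Lemma~\ref{basic}(i).

(iii) The sum converges by Lemma~\ref{kraft}, and this also gives the ``if'' part.
Conversely, if $\sum_n2^{-f(n)}<\infty$, then Theorem~\ref{main1}(iv) gives $c$ with
$m(n+c)\ge n-f(n)$ for all $n$. This is the stated inequality.

(iv) For large $n$, a shortest $U$-program for $n$ has length at most $n$, and its
running time has complexity at most $H(n)+O(1)\le n-d_0$. So it halts within $T_n$
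steps, and $H$ is $V$-adapted. The sum $\sum_n2^{-H(n)}$ is $\emptyset'$-recursive,
hence not $2$-random. Lemma~\ref{slack}(i) gives a $V$-adapted $g$ with a finite
Kraft sum and $H(n)-g(n)\to\infty$. By (iii), $L(n+c)\le g(n)+c$ for some $c$. Since
$H(n+c)=H(n)+O(1)$, we get $H(n)-L(n)\to\infty$.

The function $L$ is $\emptyset'$-recursive by (i), so $L\ge H'-O(1)$ by (iii) and
(P1). Finally, take a $V$-adapted $f$ from Lemma~\ref{slack}(ii). By (iii) and (P5),
there is $c$ such that $L(n+c)\le f(n)+c\le H'(n+c)+O(1)$ for infinitely many $n$.
\end{proof}

\section{\boldmath Refinement II of the reduction $\Omega\le_T\Dom V$: the shift is necessary}
\label{sec2}

\begin{theorem}[main result III]\label{main3}
For all optimal computers $V$ and $W$, there is a $V$-adapted function $f$ with
$\sum_n2^{-f(n)}<\infty$ for which \eqref{T} fails.\qed
\end{theorem}

So in Theorem~\ref{main1} one can neither take $d=0$ in (ii) nor use a single
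machine in (iii).

The obstruction is a carry. If $D_n$ is updated just before $\omega_s$ crosses a
dyadic point, then a correct machine needs another update after the crossing. We
arrange long chains of dyadic points so that each update forces the next. Carries
through blocks of ones were used for a different lower bound by Barmpalias and
Lewis-Pye \cite{BL17}.

\subsection{The construction of $f$}

For each $e\ge1$ define the following parameters, whose dependence on $e$ we
suppress:
\[
  \delta=2^{-3e},\qquad\theta=2^{-2e},\qquad J=4/\delta,\qquad F=3eJ+6e.
\]
Choose effectively pairwise disjoint sets $B_1,B_2,\dots$ such that $B_e$ consists
of $\theta2^F$ integers greater than $F$, any two of which differ by at least $F$,
and $\max B_e<\min B_{e+1}$.

Let $n\in B_e$. Put $u_k=\delta^k2^{F-n}$ for $0\le k\le J$, so that
$u_J=2^{-n}/\delta^2$. For each multiple $z$ of $u_0$ in $(0,1]$ define
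\[
  y_k=z-u_1-\dots-u_k\quad(0\le k\le J),\qquad
  x_k=y_k-\tfrac12u_{k+1}\quad(0\le k<J),\qquad x_J=y_J.
\]
Then $y_k$ is a multiple of $u_k$, and $z-u_0<y_J$. The intervals
$Z_k=[x_{k+1},x_k)$, $0\le k<J$, partition $[y_J,x_0)$. Each $Z_k$ has length at
least $\delta u_k/2$, and
\begin{equation}\label{zone}
  Z_k\subset\bigl[\,y_k-2\delta u_k,\ y_k-\tfrac12\delta u_k\bigr).
\end{equation}
Define $w_n\colon[0,1)\to\mathbb{Q}$ by $w_n(x)=2^{-n}/u_k$ if $x\in Z_k$ for some
$z$ and $k$, and $w_n(x)=0$ otherwise. We need three properties of $w_n$.
\begin{description}
\item[(W1)] $w_n\le\delta^2$, and $w_n$ is non-increasing on each interval
$[y_J,z)$.
\item[(W2)] $w_n(x)$ depends only on the bits of $x$ in positions
$n-F+1,\dots,n$. Indeed, $w_n$ has period $2^{F-n}$, and every $x_k$ is a multiple
of $2^{-n}$.
\item[(W3)] $\int_0^1w_n\ge u_0^{-1}\cdot J\cdot\delta2^{-n}/2=2^{1-F}$.
\end{description}

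Put $w_n[s]=w_n(\omega_{T_n[s]})$. Call $n\in B_e$ \emph{active at $s$} if
\[
  w_n[s]>0\quad\text{and}\quad\sum_{n'\in B_e,\ n'<n}w_{n'}[s]<\theta.
\]
Both $w_n[s]$ and the activity of $n$ at $s$ are computable from $n$ and $D_n[s]$.
Let $\Lambda_e[s]$ be the sum of $w_n[s]$ over the $n\in B_e$ that are active at
$s$. Then $\Lambda_e[s]<\theta+\delta^2\le2\theta$. Also, $\Lambda_e[s]\ge\theta$
whenever $\sum_{n\in B_e}w_n[s]\ge\theta$. These quantities are constant for large
$s$, and we denote their final values by $s=\infty$.

Define
\[
  f(n)=\begin{cases}
  -\log w_n[\infty]-e&\text{if $n\in B_e$ is active at $\infty$},\\
  n&\text{for all other $n$}.
  \end{cases}
\]
By (W1), $f$ takes values in $\N$. It is $V$-adapted, and
\[
  \sum_n2^{-f(n)}\le1+\sum_e2^e\Lambda_e[\infty]\le1+\sum_e2^{1-e}=3.
\]

\subsection{The proof of Theorem~\ref{main3}}

\begin{lemma}\label{load}
$\Lambda_e[\infty]\ge\theta$ for all sufficiently large $e$.
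\end{lemma}

\begin{proof}
By (W2), the functions $w_n$, $n\in B_e$, are independent under Lebesgue measure.
Their sum has mean $\mu\ge2\theta$ by (W3), and variance at most $\delta^2\mu$ by
(W1). By Chebyshev's inequality, the set of $x$ with
$\sum_{n\in B_e}w_n(x)<\theta$ has measure at most $4\delta^2/\mu\le2^{1-4e}$. This
set is a finite union of dyadic intervals computable from $e$. So (P2) gives
$\sum_{n\in B_e}w_n(\Omega)\ge\theta$ for all large $e$.

It remains to show that $w_n[\infty]\ge w_n(\Omega)$ for large $e$ and all
$n\in B_e$. For every $e$, every $n\in B_e$ and every $z$, enumerate the pair
$(s,n-e)$, where $s$ is the least stage with $\omega_s\ge y_J$, if there is one.
For each $n$ there are $2^{n-F}$ values of $z$. So the weight of these pairs is at
most $\sum_e\theta2^F\cdot2^{e-F}=\sum_e2^{-e}=1$. By (P1) and
Lemma~\ref{basic}(ii), each such $s$ is less than $T_n$ once $e$ is large.

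Now suppose $w_n(\Omega)>0$. Then $y_J<\Omega<z$ for some $z$, and therefore
$y_J\le\omega_{T_n}<\Omega<z$. By (W1), $w_n[\infty]\ge w_n(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Suppose that $M$ and $c$ satisfy \eqref{T} for this $f$. If $n$ is active at $s$,
put $\ell_n[s]=n+\log w_n[s]$. Thus $2^{-\ell_n[s]}=u_k$ when
$\omega_{T_n[s]}\in Z_k$. Call a stage $s$ \emph{$e$-good} if $\Lambda_e[s]\ge\theta$
and, for every $n\in B_e$ active at $s$, the computation $M^{D_n[s]}(n)$ halts
within $s$ steps and its output extends $\rest{\omega_s}{\ell_n[s]}$. This property
is decidable.

Let $\varepsilon=2^{-\max B_e}$, and call the dyadic intervals of length
$\varepsilon$ \emph{cells}. Let $A_e$ be the union of the cells that contain
$\omega_s$ for some $e$-good $s$. The sets $A_e$ are uniformly r.e.

For $n\in B_e$ active at $\infty$ we have $\ell_n[\infty]=n-f(n)-e$. So if $e\ge c$
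is large enough for Lemma~\ref{load}, all large stages are $e$-good, and
$\Omega\in A_e$. We show that $A_e$ has measure at most $10\cdot2^{-e}$, which
contradicts (P2).

Let $A_e$ consist of $r$ cells. Choose $e$-good stages $s_1<\dots<s_r$ such that the
points $\xi_i=\omega_{s_i}$ lie one in each cell, and put $\xi_0=0$. Let
$G(n,t)=\{i\mid 1\le i\le r,\ T_n[s_i]=t\}$. Then
\begin{equation}\label{count}
  \theta r\varepsilon\le\varepsilon\sum_{i=1}^r\Lambda_e[s_i]
  =\sum_{(n,t)}w_n[t]\cdot\varepsilon\,\#G(n,t).
\end{equation}
The last sum is over the pairs such that $n\in B_e$, $t$ is an $n$-update, $n$ is
active at $t$, and $G(n,t)\ne\emptyset$.

Fix such a pair. Let $\omega_t\in Z_k$, and write $u=u_k$ and $y=y_k$, so that
$w_n[t]=2^{-n}/u$. For all $i\in G(n,t)$ the oracle $D_n[s_i]$ is the same, and so
is the output of $M$. Hence the points $\xi_i$, $i\in G(n,t)$, lie in a single
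dyadic interval of length $u$. As $y$ is a multiple of $u$, there are two cases.

\emph{Case 1: all these points are less than $y$.}
They are at least $\omega_t$. By \eqref{zone} they lie in $[y-2\delta u,y)$, which
is a union of cells. Thus $\varepsilon\,\#G(n,t)\le2\delta u$, and the pair
contributes at most $2\delta2^{-n}$ to \eqref{count}. By \eqref{updates}, all pairs
of this kind together contribute at most $6\delta$.

\emph{Case 2: all these points are at least $y$.}
We have $\varepsilon\,\#G(n,t)\le u$, so by (W1) the pair contributes at most
$\delta^2u$. Assign the pair to the index $i=\min G(n,t)$. Either $i=1$ or
$s_{i-1}<t$, and in both cases $\xi_{i-1}\le\omega_t$. By \eqref{zone},
\[
  \xi_i-\xi_{i-1}\ge y-\omega_t>\delta u/2.
\]
The pairs assigned to one index $i$ have distinct $n$, because $t=T_n[s_i]$. Their
values of $u$ are distinct powers of two, because $2^{-n}<u\le2^{F-n}$ and the
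members of $B_e$ are at least $F$ apart. Hence these values sum to at most
$4(\xi_i-\xi_{i-1})/\delta$. Summing over $i$, all pairs of this kind together
contribute at most $\delta^2\cdot4/\delta=4\delta$.

Therefore $r\varepsilon\le10\delta/\theta=10\cdot2^{-e}$, as required.
\end{proof}

\section{\boldmath Refinement III of the reduction $\Omega\le_T\Dom V$: infinitely many lengths}
\label{sec3}

When only infinitely many $n$ are required, no shift is needed, and
\cite[Theorem 4.1]{T09} extends unchanged.

\begin{theorem}\label{io}
For every $V$-adapted function $f$ the following are equivalent:
\begin{enumerate}
\item There are an oracle machine $M$ and $c\in\N$ such that
$M^{D_n}(n)=\rest{\Omega}{n-f(n)-c}$ for infinitely many $n$.
\item The function $f$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds and $f$ is bounded, then Lemma~\ref{basic}(i) gives
$H(\rest{\Omega}{m})\le m+O(1)$ for infinitely many $m$, contrary to (P3).

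Suppose that $f$ is unbounded. Call $n$ a \emph{record} if $f(n)>f(k)$ for all
$k<n$. Put $g(n)=f(n)$ at records and $g(n)=n$ elsewhere. Then $g$ is $V$-adapted
and $\sum_n2^{-g(n)}\le3$. One of the two machines given for $g$ by
Theorem~\ref{main1}(iii) is correct at infinitely many records.
\end{proof}

\section{\boldmath Refinement of the reduction $\Dom V\le_T\Omega$}\label{sec4}

In this section a machine receives $\rest{\Omega}{n}$ as its input. The first
theorem extends \cite[Theorem 5.1]{T09} to arbitrary functions.

\begin{theorem}\label{bounded}
For every function $f\colon\N^+\to\N$ the following are equivalent:
\begin{enumerate}
\item There are a machine $M$ and $c\in\N$ such that, for every $n$,
$M(\rest{\Omega}{n})=D_k$ for some $k\ge n+f(n)-c$.
\item The function $f$ is bounded.\qed
\end{enumerate}
\end{theorem}

\begin{theorem}[main result IV]\label{main4}
For every $\Omega$-adapted function $f$ the following are equivalent:
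\begin{enumerate}
\item There are a machine $M$ and $c\in\N$ such that
$M(\rest{\Omega}{n})=D_{n+f(n)-c}$ for infinitely many $n$.
\item $H(\rest{\Omega}{n})\ge n+f(n)-O(1)$ for infinitely many $n$.
\item $\sum_n2^{-f(n)}$ is infinite or is a $2$-random real.\qed
\end{enumerate}
\end{theorem}

For recursive $f$ the sum is never $2$-random, so the criterion is divergence. In
that case sufficiency is close to a theorem of G\'acs \cite{G83}; see
\cite[Theorem 2(ii)]{A16}. By Lemma~\ref{slack}(ii), the $2$-random alternative
does occur for adapted $f$.

\subsection{The proof of Theorem~\ref{bounded}}

\begin{proof}
By (P4), (ii) implies (i). Assume (i), and let $k(n)$ be the greatest length of a
member of $M(\rest{\Omega}{n})$, or $0$ if this set is empty. By
Lemma~\ref{basic}(iii),
\[
  H(\rest{\Omega}{n})\ge k(n)-O(1)\quad\text{and}\quad k(n)\ge n+f(n)-O(1).
\]
Suppose that $f$ is unbounded. For each $j$ let $n_j$ be the least $n$ with
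$k(n)\ge n+j$. A computer that is given a program for $j$ can read the bits of
$\Omega$ one at a time, run $M$ after each bit, and stop at $n_j$. Hence
\[
  n_j+j-O(1)\le H(\rest{\Omega}{n_j})\le n_j+H(j)+O(1).
\]
This is false for large $j$.
\end{proof}

\subsection{The proof of Theorem~\ref{main4}}

Put $h(n)=H(\rest{\Omega}{n})-n$. Condition (ii) fails exactly when
$f(n)-h(n)\to\infty$.

\begin{proof}[Proof of (ii) $\Leftrightarrow$ (iii)]
The function $h$ is $\emptyset'$-recursive, and $\sum_n2^{-h(n)}<\infty$ by (P3).
So $H'\le h+O(1)$ by (P1). If $\sum_n2^{-f(n)}=\infty$, then $f(n)\le h(n)$
infinitely often. If the sum is $2$-random, then by (P5)
$f(n)\le H'(n)+O(1)\le h(n)+O(1)$ infinitely often. If the sum is finite and not
$2$-random, take $g$ from Lemma~\ref{slack}(i). Lemma~\ref{bounding} gives
$h\le g+O(1)$, so $f(n)-h(n)\to\infty$.
\end{proof}

\begin{proof}[Proof of (i) $\Leftrightarrow$ (ii)]
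By Lemma~\ref{basic}(iii), (i) implies (ii). Suppose that (i) fails. We show that
$f(n)-h(n)\to\infty$. First, $f(n)\to\infty$, since if $f$ took some value
infinitely often then (P4) would give (i).

Fix $c\in\N$ and put $k_n=n+f(n)-c$. The $O(1)$ terms below do not depend on $c$.
Let $S(n)$ be the least $s$ with $\rest{\omega_s}{n}=\rest{\Omega}{n}$.

For $b\in\{0,1\}$, consider the machine that, on input $\sigma=\rest{\Omega}{n}$,
searches for the least $s$ with $\rest{\omega_s}{n+1}=\sigma b$ and outputs
$D_{k_n}[s]$. If $S(n+1)\ge T_{k_n}$, then one of these two machines outputs
$D_{k_n}$. Since (i) fails, there is $N>c$ such that
\begin{equation}\label{early}
  S(n+1)<T_{k_n}\qquad\text{for all }n\ge N.
\end{equation}

For $n\ge N$, let $t$ be the first $k_n$-update with $t\ge S(n)$. It exists by
\eqref{early}. Define the \emph{prediction at $n$} to be bit number $n+1$ of
$\omega_t$. It is computable from $c$ and $\sigma=\rest{\Omega}{n}$.

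Suppose that the prediction at $n$ differs from bit number $n+1$ of $\Omega$. Then
$\omega_t$ begins with $\sigma0$ and $\Omega$ begins with $\sigma1$. By
\eqref{early}, $\omega_{T_{k_n}}$ also begins with $\sigma1$. So there are
consecutive $k_n$-updates $t'<t''$ such that $\sigma$ is the longest common prefix
of $\omega_{t'}$ and $\omega_{t''}$. Thus $\sigma$ is computable from $(k_n,t'')$,
and Lemma~\ref{basic}(i) gives
\begin{equation}\label{miss}
  h(n)\le f(n)-c+O(1)\qquad\text{whenever the prediction at $n$ is wrong.}
\end{equation}

Now let $n$ be so large that $v=f(n)$ is none of $f(1),\dots,f(N-1)$. List the
arguments up to $n$ at which $f$ equals $v$ as $n_1<\dots<n_r=n$. They are all at
least $N$. Let $i<r$ be the largest index at which the prediction at $n_i$ is
wrong. If there is none, put $i=0$ and $n_0=0$. Let $j=r-i$. We describe
$\rest{\Omega}{n}$ by the following data:
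\begin{itemize}
\item one bit telling whether $i=0$, and shortest programs for $c$ and $j$;
\item a shortest program for $\rest{\Omega}{n_i}$ if $i>0$, or for $v$ if $i=0$;
\item the bits of $\Omega$ in positions $n_i+1,\dots,n$, omitting the $j-1$
positions $n_a+1$ with $i<a<r$.
\end{itemize}
The decoder recovers $v$ and $\rest{\Omega}{n_i}$. It then extends this prefix bit
by bit and evaluates $f$ after each bit. At the first $j-1$ new occurrences of the
value $v$ it supplies the next bit by prediction, and these predictions are correct.
At the $j$th occurrence it stops. So the description is self-delimiting.

Using $H(j)\le j+O(1)$, and \eqref{miss} at $n_i$ when $i>0$, we obtain
\[
  h(n)\le H(c)+\max\{v-c,\ H(v)\}+O(1).
\]
As $n\to\infty$ we have $v\to\infty$, and so $v-H(v)\to\infty$. Hence
\[
  \liminf_{n\to\infty}\bigl(f(n)-h(n)\bigr)\ge c-H(c)-O(1).
\]
Since $c$ is arbitrary, $f(n)-h(n)\to\infty$.
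\end{proof}

\appendix

\section{The proof of Lemma~\ref{basic}}\label{appA}

\begin{proof}
(i) By \eqref{updates}, the pairs $((n,t),n)$, where $t$ is an $n$-update, form an
r.e.\ set of finite weight. Apply (P1). The second assertion follows because $D_n$
is computable from $(n,T_n)$.

(ii) Let $\psi(t)$ be the first string that is not among $V(p_1),\dots,V(p_t)$.
Since $V$ is optimal, there is $d_0\ge1$ with $H_V(\psi(t))\le H(t)+d_0$ for all
$t$. If $H(t)\le n-d_0$, then $\psi(t)=V(p_i)$ for some $i$ with $\abs{p_i}\le n$.
Necessarily $i>t$, so $T_n>t$.

(iii) By (ii), $H(T_n)>n-d_0$, and $T_n$ is computable from the finite set $D_n$.
This gives the first assertion. By (i) and (ii) there is $d_1$ with
$T_n<T_{n+d_1}$ for all $n$. So every interval $(n,n+d_1]$ contains the length of a
member of $\Dom V$, which gives the second.
\end{proof}

\section{The proofs of Lemmas~\ref{bounding} and \ref{slack}}\label{appB}

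\begin{proof}[Proof of Lemma~\ref{bounding}]
Let $\Psi$ be partial recursive with $\Psi(\rest{\Omega}{n})=f(n)$ for all $n$, and
let $C$ be an integer bound on $\sum_n2^{-f(n)}$. Enumerate
$(\sigma,\abs{\sigma}+\Psi(\sigma))$ for each nonempty $\sigma$ such that $\Psi$ is
defined on all nonempty prefixes $\tau$ of $\sigma$ and
$\sum_\tau2^{-\Psi(\tau)}\le C$. The weight of these pairs is the integral, over
$x\in[0,1)$, of the sum of $2^{-\Psi(\sigma)}$ over the enumerated prefixes $\sigma$
of $x$. So it is at most $C$, and (P1) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slack}]
Let $X$ be $\Dom V$ or $\Omega$, according to the meaning of ``adapted.'' Recall
that $X\equiv_T\emptyset'$. By the \emph{$n$-run} of an algorithm with oracle $X$ we
mean its first $n$ steps, cut off at the first query about a string longer than $n$
or a bit beyond position $n$, respectively. The $n$-run is computable from $n$ and
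$\rest{X}{n}$.

(i) Put $\gamma_n=\sum_{k=1}^n2^{-f(k)}$, $\gamma_0=0$, and
$\gamma=\lim_n\gamma_n$. As $\gamma$ is not $2$-random, an algorithm with oracle $X$
enumerates families $G_1,G_2,\dots$ of open rational intervals such that
$\bigcup G_j$ contains $\gamma$ and has measure at most $4^{-j}$.

Let $j(n)$ be the largest $j$ with $1\le j\le f(n)$ such that
$[\gamma_{n-1},\gamma_n]$ lies inside an interval put into $G_j$ during the
$n$-run. Put $j(n)=0$ if there is none. Then $g(n)=f(n)-j(n)$ is adapted. For
$j\ge1$, the intervals $[\gamma_{n-1},\gamma_n]$ with $j(n)=j$ have disjoint
interiors and lie in $\bigcup G_j$. Hence
\[
  \sum_n2^{-g(n)}\le\gamma+\sum_{j\ge1}2^j4^{-j}<\infty.
\]
For each $j$, some interval of $G_j$ contains $\gamma$, and so it contains
$[\gamma_{n-1},\gamma_n]$ for all large $n$. Since also $f(n)\to\infty$, we have
$j(n)\to\infty$.

(ii) The halting probability of an optimal computer relative to $\emptyset'$ is
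$2$-random. It has the form $\gamma=\sum_{i\ge1}2^{-k_i}$, where an algorithm with
oracle $X$ prints $k_1,k_2,\dots$ in order. Put $n_0=0$, and let $n_i$ be the least
$n>n_{i-1}$ whose $n$-run prints $k_1,\dots,k_i$. Define $f(n_i)=k_i$ for $i\ge1$,
and $f(n)=n$ for all other $n$. Then $f$ is adapted, and
\[
  \sum_n2^{-f(n)}=\gamma+1-\sum_{i\ge1}2^{-n_i}.
\]
This differs from $\gamma$ by an $\emptyset'$-recursive real, so it is $2$-random.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A16} M. Andreev, Busy beavers and Kolmogorov complexity,
\emph{Proc.\ CiE 2016}; arXiv:1703.05170.

\bibitem{B17} G. Barmpalias, Aspects of Chaitin's Omega, arXiv:1707.08109.

\bibitem{BD17} G. Barmpalias and R. G. Downey, Kobayashi compressibility,
arXiv:1608.00692.

\bibitem{BFL16} G. Barmpalias, N. Fang, and A. Lewis-Pye, Optimal asymptotic bounds
on the oracle use in computations from Chaitin's Omega, arXiv:1602.03208.

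\bibitem{BL17} G. Barmpalias and A. Lewis-Pye, Computing halting probabilities from
other halting probabilities, arXiv:1602.06395.

\bibitem{BD09} L. Bienvenu and R. Downey, Kolmogorov complexity and Solovay
functions, \emph{Proc.\ STACS 2009}, pp.~147--158; arXiv:0902.1041.

\bibitem{BS12} L. Bienvenu and A. Shen, Random semicomputable reals revisited,
arXiv:1110.5028.

\bibitem{C75} G. J. Chaitin, A theory of program size formally identical to
information theory, \emph{J. Assoc.\ Comput.\ Mach.}, vol.~22, pp.~329--340, 1975.

\bibitem{DH10} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic Randomness and
Complexity}, Springer, 2010.

\bibitem{G83} P. G\'acs, On the relation between descriptional complexity and
algorithmic probability, \emph{Theoret.\ Comput.\ Sci.}, vol.~22, pp.~71--93, 1983.

\bibitem{MY08} J. S. Miller and L. Yu, On initial segment complexity and degrees of
randomness, \emph{Trans.\ Amer.\ Math.\ Soc.}, vol.~360, pp.~3193--3210, 2008.

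\bibitem{MY11} J. S. Miller and L. Yu, Oscillation in the initial segment complexity
of random reals, \emph{Adv.\ Math.}, vol.~226, pp.~4816--4840, 2011.

\bibitem{Sol75} R. M. Solovay, Draft of a paper (or series of papers) on Chaitin's
work, unpublished manuscript, 1975. An account is given in \cite{DH10}.

\bibitem{T09} K. Tadaki, Chaitin $\Omega$ numbers and halting problems,
arXiv:0904.1149, 2009.

\end{thebibliography}

\end{document}
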